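\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Concavity of entropy without curvature bounds]{Concavity of the entropy without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that the concavity of the entropy along the heat flow, known as the refined second law of thermodynamics, does not require a lower bound on the Ricci curvature or on the second fundamental form. It holds, together with Costa's stronger concavity of an entropy power, for every divergence form operator whose measurable coefficients are within $c\,n^{-3/4}$ of those of the Laplacian on $\R^n$, on a convex domain, or on a compact $n$-manifold with nonnegative Ricci curvature and convex boundary. The exponent $3/4$ is sharp. In particular, the law holds on all domains that are close to a convex one in the bi-Lipschitz sense. On an arbitrary compact manifold, we prove that the optimal decay rate of the Fisher information is continuous under $C^0$ perturbations of the metric. The law also holds on all quasidisks of small dilatation, among which are domains with fractal boundary. Finally, for general uniformly elliptic operators, it is equivalent to an $L^4$ gradient inequality with an explicit constant.
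\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

\subsection{Concavity of Entropy for Measurable Coefficients}

Throughout, $(\M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n$, with smooth and possibly empty boundary. We write $dx$ for its volume element, $\nu$ for the outward normal, $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$, and $\lambda_1$ for the first nonzero Neumann eigenvalue. For a vector field $X$ tangent to $\partial\M$, put
\[
\cR(X)=\int_\M \Ric(X,X)\,dx+\int_{\partial\M}\II(X,X)\,dA .
\]
Along a positive solution of the Neumann heat equation, the entropy $E(t)=-\int u\ln u\,dx$ satisfies
\begin{equation}\label{classical}
E''(t)=-2\int_\M u\,|\nabla^2\ln u|^2\,dx-8\,\cR(\nabla\sqrt u).
\end{equation}
Hence $E$ is concave when $\Ric\ge0$ and $\II\ge0$, as shown by Ni \cite{Ni}. On $\R^n$, Costa \cite{Co} proved that even $e^{2E/n}$ is concave.

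Less is known once these signs are lost. On smooth nonconvex domains, Casteras, Flaim and Monsaingeon \cite{CFM} showed that the Fisher information $E'$ grows at most by a factor $e^{C\sqrt t}$ in short time. Fu, Lu and Zhang \cite{FLZ} proved that $E$ remains concave if $\Ric\ge-K$ and $\II\ge-\sigma$, where $K$ and $\sigma$ are small in terms of $\lambda_1$ and a trace constant. Guillen and Silvestre \cite[Section 3]{GS} describe the monotonicity of Fisher information for equations with variable coefficients as poorly understood. The results just quoted depend on second derivatives of the metric and of the boundary. For arguments through gradient or transport estimates this cannot be avoided, because those estimates are equivalent to curvature bounds \cite{RS,St}. The goal of this paper is to show that for the entropy no derivatives of the metric are needed.

We first fix the setting. Let $\Omega$ be the interior of $\M$ or a domain in $\R^n$. Let $A$ be a measurable field of symmetric endomorphisms of $T\Omega$ and $m$ a measurable function, both bounded above and below by positive constants. Set
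\[
d\mu=m\,dx,\qquad \Gamma(f)=\langle A\nabla f,\nabla f\rangle,\qquad L=m^{-1}\dv(mA\nabla\,\cdot\,).
\]
The operator $L$ carries the Neumann condition, that is, it is the generator of the form $\int\Gamma(f)\,d\mu$ on $H^1(\Omega)$. Its distance to the Laplacian is measured by
\[
\eps(A,m)=\max\{\|A-\Id\|_{L^\infty},\ \|m-1\|_{L^\infty}\},
\]
with the operator norm on $A-\Id$. The Laplacian of a measurable metric $\tilde g$ is the case $A=\tilde g^{-1}g$, $m=(\det A)^{-1/2}$.

By a \emph{solution} we mean $u(t)=P_tu_0$, $t>0$, where $P_t=e^{tL}$ and $u_0$ is a probability density for $\mu$, with finite second moment if $\Omega=\R^n$. Its entropy and Fisher information are
\[
E(t)=-\int u\ln u\,d\mu,\qquad \I(t)=\int\frac{\Gamma(u)}{u}\,d\mu=E'(t).
\]
The first main result is as follows.

\begin{theorem}\label{th:main}
There are absolute constants $c_0,C_0,C_*>0$, with $c_0C_0\le\frac12$, for which the following hold.
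\begin{itemize}
\item[(a)] Let $\Omega$ be $\R^n$, a bounded convex domain in $\R^n$, or a manifold $\M$ with $\Ric\ge0$ and $\II\ge0$. Suppose that
\[
\eps=\eps(A,m)\le c_0\,n^{-3/4},\qquad\text{and put}\quad N=\frac{n}{1-C_0n^{3/4}\eps}\le 2n .
\]
Then $e^{2E(t)/N}$ is concave for every solution. In particular the entropy is concave. In the manifold case, moreover, $\I'\le-c_0\lambda_1\I/n$.
\item[(b)] The exponent $3/4$ is sharp. For every large $n$, the unit ball of $\R^n$ carries a smooth metric, with the Euclidean volume form and $\eps\le C_*n^{-3/4}$, for which some solution has nonconcave entropy.
\end{itemize}
\end{theorem}

The threshold in (a) involves no derivative of the coefficients, and no diameter, eigenvalue or trace constant of $\Omega$. For $\eps=0$ one recovers the theorems of Costa and Ni.

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(a)] There is an absolute $c>0$ such that the entropy of the Neumann heat flow is concave on every $(1+cn^{-7/4})$-bi-Lipschitz image of a bounded convex domain in $\R^n$.
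\item[(b)] Let $\M$ be closed, with $n\ge3$ and $\Ric_g\ge0$. For every $K>0$ there are smooth metrics, arbitrarily $C^0$-close to $g$, that have $\Ric\le-K$ everywhere and concave entropy for all solutions.
\end{itemize}
\end{corollary}

For (a), pull the Euclidean metric back by the $(1+\delta)$-bi-Lipschitz map; then $\eps\le Cn\delta$. These domains may have reentrant corners, and the smooth ones among them may have arbitrarily negative second fundamental form. Part (b) follows from Lohkamp's theorem \cite{Lo} that the metrics with $\Ric<-K$ are $C^0$-dense when $n\ge3$.

\subsection{Continuity of the Decay Rate of the Fisher Information}

When $\Omega$ is $\M$ or a bounded Lipschitz domain, let $\Lambda(A,m)\in[-\infty,\infty)$ be the supremum of all $\lambda$ such that
\[
\I'(t)\le-2\lambda\,\I(t)\qquad\text{for all solutions and all }t>0 .
\]
Thus the refined second law holds if and only if $\Lambda\ge0$. For a smooth metric, $\Lambda$ is the best constant in the integrated $\Gamma_2$ criterion of Bakry and \'Emery \cite{BE}; see \cite{CW,Ji} for recent estimates. By \eqref{classical} it is the infimum of a quotient that contains the Ricci curvature and the second fundamental form. Nevertheless it is as stable as an eigenvalue.

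\begin{theorem}\label{th:cont}
Let $(\M,g)$ be arbitrary. Then $\Lambda(\Id,1)$ is finite, and
\[
\Lambda(A,m)\longrightarrow\Lambda(\Id,1)\qquad\text{as}\quad\eps(A,m)\to0 .
\]
In particular, $\Lambda$ is continuous on the space of smooth metrics on $\M$ with the $C^0$ topology, and $\Lambda>0$ is an open condition.
\end{theorem}

For instance, the proof of \cite[Theorem 1.1]{FLZ} gives $\Lambda>0$ when its hypothesis holds with strict inequality. Its conclusion therefore survives all small measurable perturbations. Our proof also yields a bound for spaces that need not be close to a nonnegatively curved one.

\begin{corollary}\label{cor:C1}
For every continuous metric on $\M$, and on every bounded $C^1$ domain in $\R^n$, there is a constant $C$ such that all solutions satisfy
\[
\I'\le-\frac{1}{2n}\I^2+C\,\I .
\]
In particular $\I(t)\le e^{C(t-s)}\I(s)$ for $0<s<t$.
\end{corollary}

This replaces the factor $e^{C\sqrt t}$ of \cite{CFM} by $e^{Ct}$, and smooth boundaries by $C^1$ boundaries. For smooth boundaries the factor $e^{Ct}$ can also be obtained from the trace argument in \cite{FLZ}.

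\subsection{Planar Domains with Fractal Boundary}

In the plane, even the Lipschitz regularity of the boundary can be dropped. A \emph{$K$-quasidisk} is the image of the unit disk $\D$ under a $K$-quasiconformal homeomorphism of $\mathbb C$.

\begin{theorem}\label{th:quasi}
There are absolute constants $K_0>1$ and $C$ with the following property. On every $K$-quasidisk with $K\le K_0$, and for every solution of the Neumann heat equation, $e^{2E(t)/N}$ is concave with $N=2+C(K-1)^{1/3}$. In particular the entropy is concave.
\end{theorem}

An example is the interior of the Julia set of $x\mapsto x^2+c$ for small $c\in\mathbb C\setminus\{0\}$. By the theory of holomorphic motions \cite{AIM}, it is a $K$-quasidisk with $K\to1$ as $c\to0$. Its boundary has Hausdorff dimension greater than one \cite{Ru}. We have not proved an analogue of Theorem \ref{th:quasi} for fractal boundaries in dimension $n\ge3$.

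\subsection{A Necessary and Sufficient Condition}

The last result identifies the property of $L$ that governs the refined second law. Let
\[
\A=\{f\in D(L):\ f>0\ \text{ and }\ f,\ 1/f,\ Lf\in L^\infty\}.
\]

\begin{theorem}\label{th:crit}
Let $\Omega$ be $\M$ or a bounded Lipschitz domain, let $(A,m)$ be arbitrary, and let $\lambda\in\R$. Then $\Lambda\ge\lambda$ if and only if
\begin{equation}\label{bernis}
\frac19\int\frac{\Gamma(f)^2}{f^{8/3}}\,d\mu+\lambda\int\frac{\Gamma(f)}{f^{2/3}}\,d\mu\le\int\frac{(Lf)^2}{f^{2/3}}\,d\mu\qquad\text{for all }f\in\A .
\end{equation}
\end{theorem}

Inequalities of the form \eqref{bernis} go back to Bernis \cite{Be}. The theorem shows that an $L^4$ gradient estimate is necessary for concavity. It also shows that the smallness assumptions above cannot be removed: $\Lambda=-\infty$ on planar sectors of angle close to $2\pi$ (Remark \ref{sector}).

The main idea is to work with $z=u^{1/4}$, for which the relevant $L^4$ norm of the gradient has no weight. When the coefficients are rough, $z$ has no Hessian. We therefore replace $\nabla z$ by the Helmholtz projection of the flux $mA\nabla z$. This field does have an $L^2$ derivative, and it is close to $\nabla z$ in $L^4$. To it we apply two integrations by parts whose smooth versions are familiar from \cite{Be,CW,CFHS,FLZ}. The $L^4$ perturbation argument is that of Meyers \cite{Me}.

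The paper is arranged as follows. Section 2 contains the basic formulas, an approximation lemma and the proof of Theorem \ref{th:crit}. In Section 3 we prove an approximate Bochner formula and Theorem \ref{th:main}. Theorem \ref{th:cont} and Corollary \ref{cor:C1} are proved in Section 4, and Theorem \ref{th:quasi} in Section 5. The letters $c$ and $C$ denote positive absolute constants unless stated otherwise. We have not tried to optimize them.

\section{\bf Fisher Information and a Bernis Type Inequality}

\subsection{Basic Formulas and Approximation}

Let $\Omega$ be $\M$ or a bounded Lipschitz domain. By the De Giorgi--Nash--Moser theory and the analyticity of $P_t$, every solution belongs to $\A$ for $t>0$, and it depends smoothly on $t$ in $H^1\cap L^\infty$. We write $\I(u)=\int\Gamma(u)/u\,d\mu$. Differentiating in time and testing the equation with $Lu/u$ gives
\begin{equation}\label{Qdef}
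\I'=-2Q(u),\qquad Q(u):=\int\Big(\frac{(Lu)^2}{u}-\frac{\Gamma(u)\,Lu}{2u^2}\Big)d\mu .
\end{equation}
If $u\in\A$, then as $t\to0$ we have $P_tu\to u$ in $H^1$, and $LP_tu\to Lu$ boundedly and in $L^2$. Hence $Q(P_tu)\to Q(u)$, and
\[
\Lambda=\inf\{Q(u)/\I(u):\ u\in\A\text{ nonconstant}\}.
\]
Also, $e^{2E/N}$ is concave exactly when $Q\ge\I^2/N$ along the solution.

Put $z=u^{1/4}$. The chain rule gives $Lu=4z^2\big(zLz+3\Gamma(z)\big)$, so that
\begin{equation}\label{Qz}
Q=16\int\big(zLz+3\Gamma(z)\big)\big(zLz+\Gamma(z)\big)\,d\mu,\qquad \I=16\int z^2\,\Gamma(z)\,d\mu .
\end{equation}

We say that domains $\Omega_k\subset\Omega$ \emph{exhaust} $\Omega$ if each compact subset of $\Omega$ lies in $\Omega_k$ for large $k$. Functions on $\Omega_k$, and their gradients, are extended by zero.

\begin{lemma}\label{lem:approx}
Let $\Omega_k$ exhaust $\Omega$, and let $(A_k,m_k)\to(A,m)$ uniformly. Denote by $L_k$, $P^k_t$, $\Lambda_k$ the corresponding objects on $\Omega_k$.
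\begin{itemize}
\item[(a)] If $\Omega_k=\Omega=\M$, or if all the domains are bounded and Lipschitz, then $\limsup\Lambda_k\le\Lambda$.
\item[(b)] If $(A_k,m_k)=(A,m)$, then $P^k_t(F|_{\Omega_k})\to P_tF$ in $L^2(\Omega)$ for every $F\in L^2(\Omega)$ and $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\eta>0$ and $F\in L^2(\Omega)$. Let $u_k=(1-\eta L_k)^{-1}(F|_{\Omega_k})$ and $u=(1-\eta L)^{-1}F$. The pairs $(u_k,\nabla u_k)$ are bounded in $L^2(\Omega)$. Any weak limit has the form $(\tilde u,\nabla\tilde u)$ with $\tilde u\in H^1(\Omega)$. Restricting test functions from $H^1(\Omega)$ to $\Omega_k$ shows that $\tilde u=u$. Moreover,
\[
\int_{\Omega_k}\big(u_k^2+\eta\Gamma_k(u_k)\big)d\mu_k=\int_{\Omega_k}Fu_k\,d\mu_k\longrightarrow\int_\Omega\big(u^2+\eta\Gamma(u)\big)d\mu .
\]
So $(u_k,\nabla u_k)\to(u,\nabla u)$ strongly in $L^2$.

(a) Given $u\in\A$, choose $\eta$ so small that $F=u-\eta Lu$ has a positive lower bound. By the maximum principle, $u_k$ lies between the bounds of $F$ on $\Omega_k$. Then $L_ku_k=(u_k-F)/\eta$ is uniformly bounded and converges to $Lu$ in $L^2$. By \eqref{Qdef}, $Q_k(u_k)\to Q(u)$ and $\I_k(u_k)\to\I(u)$.

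(b) The operators $F\mapsto u_k$ with $\eta=1$ are self-adjoint on $L^2(\Omega,\mu)$, have spectrum in $[0,1]$, and converge strongly. Apply to them the continuous function $x\mapsto e^{t-t/x}$, which vanishes at $0$.
\end{proof}

\subsection{The Criterion}

\begin{proof}[Proof of Theorem \ref{th:crit}]
For $f\in D(L)$ bounded above and below, put
\[
z=f^{1/3},\qquad u=z^4,\qquad h=\frac{Lf}{3z}=zLz+2\Gamma(z).
\]
Then \eqref{bernis} for $f$ is the same as
\begin{equation}\label{bernisz}
\int\Gamma(z)^2\,d\mu+\lambda\int z^2\Gamma(z)\,d\mu\le\int h^2\,d\mu .
\end{equation}

Assume \eqref{bernis}, and let $u\in\A$. Applying \eqref{bernis} to $u$ itself shows that $\Gamma(u)\in L^2$. Hence $f=u^{3/4}\in D(L)$. The functions $P_tf\in\A$ converge to $f$ in $D(L)$ as $t\to0$, so \eqref{bernisz} holds for $f$ by Fatou's lemma. By \eqref{Qz},
\[
Q(u)=16\int\big(h^2-\Gamma(z)^2\big)\,d\mu\ge\lambda\I(u).
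\]

Conversely, assume $\Lambda\ge\lambda$ and let $f\in\A$. Now $h$ is bounded, but we only know that $\Gamma(z)\in L^1$. The identity $Lu=4z^2(\Gamma(z)+h)$ holds against test functions in $H^1\cap L^\infty$. Therefore
\[
\varphi_t:=\frac{P_tu-u}{t}=\frac1t\int_0^tP_s(Lu)\,ds
\]
is uniformly bounded below, and it tends to $Lu$ in $L^1$ as $t\to0$. Since $\Gamma(u)/u$ is a convex function of $(u,\nabla u)$,
\[
\frac{\I(P_tu)-\I(u)}{t}\ge\int\varphi_t\Big(\frac{\Gamma(u)}{u^2}-\frac{2Lu}{u}\Big)d\mu=\int\varphi_t\,\frac{8(\Gamma(z)-h)}{z^2}\,d\mu .
\]
Both factors in the last integral are integrable and bounded below. After adding constants to them, Fatou's lemma shows that the lower limit as $t\to0$ is at least $32\int(\Gamma(z)^2-h^2)\,d\mu$. On the other hand $\I(P_tu)\le e^{-2\lambda t}\I(u)$, because $P_su\to u$ in $H^1$ as $s\to0$. So the left side has upper limit at most $-2\lambda\I(u)=-32\lambda\int z^2\Gamma(z)\,d\mu$. This proves \eqref{bernisz}.
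\end{proof}

\begin{remark}\label{sector}
Let $\frac12<\alpha<1$, and let $\Omega=\{0<r<2,\ 0<\theta<\pi/\alpha\}$ in polar coordinates. Take
\[
f=2+\chi(r)\,r^\alpha\cos\alpha\theta,
\]
where $0\le\chi\le1$ is smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Then $f\in\A$ and $1\le f\le3$, and $\Delta f$ is bounded independently of $\alpha$. However,
\[
\int|\nabla f|^4\,dx\ge\pi\alpha^3\int_0^{1/2}r^{4\alpha-3}\,dr\longrightarrow\infty\qquad\text{as }\alpha\downarrow\tfrac12 .
\]
Hence \eqref{bernis} with $\lambda=0$ fails for $\alpha$ near $\frac12$. Replacing $f$ by $f(Rx)$, $R>1$, multiplies the first and last integrals in \eqref{bernis} by $R^2$ and leaves the middle one unchanged. Thus $\Lambda=-\infty$. In particular, Corollary \ref{cor:C1} is false for general Lipschitz domains. By Lemma \ref{lem:approx}(a), the refined second law also fails on smooth simply connected domains that approximate this sector.
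\end{remark}

\section{\bf Concavity of Entropy and an Approximate Bochner Formula}

\subsection{The Approximate Bochner Formula}

In this subsection $(\M,g)$ is arbitrary, and integrals and norms are taken with respect to $dx$ unless $d\mu$ is written. Let $\Pi$ be the orthogonal projection of $L^2$ vector fields onto $\nabla H^1(\M)$. By elliptic regularity, its operator norm $\|\Pi\|_4\ge1$ on $L^4$ is finite. We put
\[
\eps=\eps(A,m),\qquad \kappa=\|\Pi\|_4\,\eps,
\]
and assume that $\kappa$ is smaller than an absolute constant. Note that $|mA-\Id|\le3\eps$.

Let $u\in\A$. We first check that $\nabla u\in L^4$. Let $\varphi$ solve the Neumann problem $\Delta\varphi=mLu$; then $\nabla\varphi\in L^4$. The weak form of the equation for $u$ says that $\nabla u$ is a fixed point of
\[
F\longmapsto\nabla\varphi-\Pi\big((mA-\Id)F\big).
\]
This map is a contraction both on $L^2$ and on $L^4$. Its two fixed points coincide, so $\nabla u\in L^4$.

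It follows that $z=u^{1/4}$ is bounded and satisfies $\nabla z\in L^4$ and $Lz\in L^2$. Define
\[
p=\nabla z,\qquad J=mAp,\qquad Z=\Pi J=\nabla\zeta .
\]
Then $\zeta$ solves the Neumann problem $\Delta\zeta=mLz$, so $Z\in H^1\cap L^4$ is tangent to $\partial\M$. Further let
\begin{gather*}
X=zZ,\qquad T=z\nabla^2\zeta-p\otimes p,\qquad s=z\Delta\zeta+3\langle J,p\rangle=\frac{mLu}{4z^2},\\
\tau=\|T\|_2,\qquad \sigma=\|s\|_2,\qquad \beta=\|p\|_4^2 .
\end{gather*}
If $\eps=0$, then $T=\frac14\sqrt u\,\nabla^2\ln u$ and $X=\frac12\nabla\sqrt u$, and \eqref{classical} reads $Q=16(\tau^2+\cR(X))$. The next lemma says that this formula survives up to a small error.

\begin{lemma}\label{lem:bochner}
If $\kappa\le c$, then for every $u\in\A$,
\begin{align}
\big|\tfrac1{16}Q-\tau^2-\cR(X)\big|&\le C\kappa\big(\sigma^2+(\sigma+\tau)\beta+\kappa\beta^2\big),\label{B1}\\
\sigma^2&\le C\big(\tau^2+\cR(X)_++\tau\beta+\kappa\beta^2\big),\label{B2}\\
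\beta+\sigma&\le C\sqrt n\,\tau .\label{B3}
\end{align}
If $\int u\,d\mu=1$, then also
\begin{equation}\label{B4}
16\tau^2\ge(1-\eps)^3\,\I^2/n .
\end{equation}
\end{lemma}

\begin{proof}
Put $w=|p|^2$, $j=J-p$ and $e=Z-p=\Pi j$. Put also $j_1=\langle j,p\rangle$ and $e_1=\langle e,p\rangle$. Then $\|w\|_2=\beta$ and
\begin{equation}\label{small}
\|j\|_4,\ \|e\|_4\le3\kappa\beta^{1/2},\qquad \|j_1\|_2,\ \|e_1\|_2\le3\kappa\beta .
\end{equation}
With $H=z\nabla^2\zeta$ and $a=\tr H$, we have
\begin{equation}\label{subs}
H=T+p\otimes p,\qquad a=s-3w-3j_1,\qquad \tr T=s-4w-3j_1 .
\end{equation}
Write $U\simeq V$ if $|U-V|\le C\kappa\big((\sigma+\tau)\beta+\kappa\beta^2\big)$. By H\"older's inequality and \eqref{small}, this allows us to discard two kinds of terms below: those containing $s$ or $T$ together with a factor $e$ or $j$, and those at least quadratic in $(e,j)$.

\textbf{Step 1: the Bochner identity for $X$.}
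The field $X$ is in $H^1$ and is tangent to $\partial\M$. Smooth tangent fields are dense among such fields, so the Bochner--Reilly formula
\[
\int(\dv X)^2=\int\tr(\nabla X\circ\nabla X)+\cR(X)
\]
applies. Here $\nabla X=H+p\otimes Z$. After cancelling $\langle p,Z\rangle^2$ from both sides, we get
\[
\int\big(a^2+2a\langle p,Z\rangle\big)=\int\big(|H|^2+2H(p,Z)\big)+\cR(X).
\]
By \eqref{subs},
\begin{align*}
\int\big(a^2+2a\langle p,Z\rangle\big)&\simeq\int\big(s^2-4sw+3w^2+12wj_1-6we_1\big),\\
\int\big(|H|^2+2H(p,Z)\big)&\simeq\int\big(|T|^2+4T(p,p)+3w^2+2we_1\big).
\end{align*}
Therefore
\begin{equation}\label{id1}
\int\big(s^2-4sw-4T(p,p)+12wj_1-8we_1\big)\simeq\tau^2+\cR(X).
\end{equation}

\textbf{Step 2: the cubic identities.}
For both $Y=J$ and $Y=Z$ we have $\int\langle Y,\nabla\psi\rangle=-\int\psi\Delta\zeta$ for smooth $\psi$. Since $Y\in L^4$ and $\Delta\zeta\in L^2$, this extends by density to $\psi\in W^{1,4/3}\cap L^2$. The choice $\psi=z|Z|^2$ gives
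\[
\int\Big((a+\langle Y,p\rangle)|Z|^2+2H(Y,Z)\Big)=0 .
\]
Let $y_1=\langle Y-p,p\rangle$. Then $a+\langle Y,p\rangle=s-2w-3j_1+y_1$, while $|Z|^2=w+2e_1+|e|^2$ and $H(Y,Z)=T(Y,Z)+(w+y_1)(w+e_1)$. Hence
\[
\int\big(sw+2T(p,p)-2we_1+3w(y_1-j_1)\big)\simeq0 .
\]
Taking first $Y=J$ and then $Y=Z$, we find
\begin{equation}\label{id2}
\int\big(sw+2T(p,p)-2we_1\big)\simeq0,\qquad \int wj_1\simeq\int we_1 .
\end{equation}

\textbf{Step 3: conclusion.}
Add twice the first relation of \eqref{id2} to \eqref{id1}, and use the second. The terms $\int wj_1$ and $\int we_1$ cancel, leaving
\begin{equation}\label{id3}
\sigma^2-2\int sw\simeq\tau^2+\cR(X).
\end{equation}
By \eqref{Qz}, $\frac1{16}Q=\int m^{-1}s\,(s-2w-2j_1)$. This differs from the left side of \eqref{id3} by at most $C\kappa(\sigma^2+\sigma\beta)$, which proves \eqref{B1}.

Next, \eqref{id2} gives
\begin{equation}\label{sw}
\Big|\int sw\Big|\le2\tau\beta+C\kappa(\sigma+\tau+\beta)\beta .
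\end{equation}
Insert this in \eqref{id3} and use $C\kappa\sigma\beta\le\frac12\sigma^2+C^2\kappa^2\beta^2$. We obtain \eqref{B2}.

The formula for $\tr T$ in \eqref{subs} shows that $\sigma\le\sqrt n\,\tau+C\beta$. Multiplying the same formula by $w$, integrating, and using \eqref{sw}, we get
\[
4\beta^2\le(2+\sqrt n)\tau\beta+C\kappa(\sqrt n\,\tau+\beta)\beta .
\]
For $\kappa\le c$ this yields \eqref{B3}.

Finally, $\int z^2s=\frac14\int Lu\,d\mu=0$ and $\I=16\int z^2\langle J,p\rangle$. Thus
\[
-\int z^2\tr T=\int z^2\big(3\langle J,p\rangle+w\big)\ge\frac{1-\eps}{4}\,\I .
\]
The left side is at most $\sqrt n\,\tau(\int u\,dx)^{1/2}\le\sqrt n\,\tau(1-\eps)^{-1/2}$. This proves \eqref{B4}.
\end{proof}

\subsection{Nonnegatively Curved Backgrounds}

We use the following dimension-free Riesz transform bound, which for manifolds without boundary goes back to Bakry \cite{Ba}. If $\Ric\ge0$ and $\II\ge0$, then $\M$ is an $\mathrm{RCD}(0,\infty)$ space \cite{Ha}. On such spaces, by \cite[Theorem 1.1]{CTT},
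\[
\|\nabla f\|_q\le16\max\{q,q/(q-1)\}\,\|\sqrt{-\Delta}\,f\|_q,\qquad 1<q<\infty .
\]
Let $R=\nabla(-\Delta)^{-1/2}$, defined to be zero on constants. Its norms on $L^4$ and on $L^{4/3}$ are at most $2\cdot64$. Since $\Pi=RR^*$, we have
\begin{equation}\label{riesz}
\|\Pi\|_4\le2^{14}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
\textbf{Case 1: $\Omega=\M$.}
By \eqref{riesz}, we may assume that $\kappa\le C\eps\le cn^{-3/4}$. Since $\cR(X)\ge0$, we can set $D^2=\tau^2+\cR(X)\ge\tau^2$. By \eqref{B3}, $\beta\le C\sqrt n\,D$. Then \eqref{B2} gives
\[
\sigma^2\le C(1+\sqrt n+\kappa n)D^2\le C\sqrt n\,D^2 .
\]
So the right side of \eqref{B1} is at most $C\kappa(\sqrt n+n^{3/4}+\kappa n)D^2\le C\eps n^{3/4}D^2$. Together with \eqref{B4}, this shows that for $c_0$ small
\[
Q\ge16(1-C\eps n^{3/4})\tau^2\ge(1-C_0\eps n^{3/4})\,\I^2/n=\I^2/N .
\]
This is the asserted concavity.

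For the decay rate we use the spectral gap, as in \cite[Lemma 2.1]{FLZ}. The function $v=z^2$ satisfies $mLv=2(s-2w-2j_1)$, and the spectral gap of $L$ is at least $c\lambda_1$. By \eqref{B3},
\[
\lambda_1\I=4\lambda_1\int\Gamma(v)\,d\mu\le C\int(Lv)^2d\mu\le C(\sigma+\beta)^2\le Cn\tau^2\le CnQ .
\]

\textbf{Case 2: $\Omega$ is a bounded convex domain or $\R^n$.}
Solutions are bounded at positive times, and on $\R^n$ they keep a finite second moment \cite{Ar}. Shifting time, we may thus assume that $u_0$ is bounded. Exhaust $\Omega$ by smooth bounded convex domains $\Omega_k$. Let $u_k$ be the solution on $\Omega_k$ whose initial value is the normalized restriction of $u_0$. By Case 1, $e^{2E_k/N}$ is concave, so it suffices to show that $E_k(t)\to E(t)$.

The $u_k$ are uniformly bounded, and $u_k(t)\to u(t)$ in $L^2$ by Lemma \ref{lem:approx}(b). This is enough if $\Omega$ is bounded. On $\R^n$ we control the tails by a moment argument, following Nash \cite{Na}; constants may now depend on $n$ and $u_0$. From $\I_k'\le-2\I_k^2/N$ we get $\I_k\le N/(2t)$. The moment $M_k=\int(1+|x|^2)u_k\,d\mu$ satisfies $M_k'\le C(M_k\I_k)^{1/2}$, so $M_k(t)\le C(1+t)$. Fix $\gamma\in(\frac n{n+2},1)$. By H\"older's inequality,
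\[
\int_{|x|>R}u_k|\ln u_k|\,d\mu\le C\int_{|x|>R}u_k^\gamma\,d\mu\le CM_k^\gamma\Big(\int_{|x|>R}|x|^{-\frac{2\gamma}{1-\gamma}}dx\Big)^{1-\gamma}.
\]
This tends to zero as $R\to\infty$, uniformly in $k$, and the same bound holds for $u$. Hence $E_k(t)\to E(t)$.
\end{proof}

\subsection{Sharpness of the Exponent}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
By scaling, we may work on the ball of radius $2n$. Fix $\Psi\in C_c^\infty(-2,2)$ with $\Psi(y)=y^2/2$ on $[-1,1]$. Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi^4=1$, and a constant
\[
K>1+16\int(\chi\chi''-\chi'^2)^2\,dy .
\]
Let $\ell=n^{1/4}$ and $y=(s-n)/\ell$. Introduce a new radial coordinate $s$ by
\[
r(s)=s+Kn^{-1/2}\Psi(y),
\]
so that $r'=1+Kn^{-3/4}\Psi'(y)$. For large $n$ the metric
\[
\tilde g=ds^2+r^2\,(r')^{2/(n-1)}g_{\mathbb S^{n-1}}
\]
is smooth, and it is Euclidean outside a shell. Its volume form is $W\,ds\,d\theta=r^{n-1}dr\,d\theta$, where $W=r^{n-1}r'$. Thus $m=1$ and $\eps\le C_*n^{-3/4}$.

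On radial functions, $Lf=f''+(\ln W)'f'$. Let $z(s)$ be smooth, positive, and constant near $s=0$ and near $s=2n$. The one-dimensional Bochner formula gives, for $u=z^4$,
\begin{equation}\label{radial}
\frac{Q(u)}{16|\mathbb S^{n-1}|}=\int\Big((zz''-z'^2)^2-(\ln W)''z^2z'^2\Big)W\,ds .
\end{equation}
On $|y|\le1$ we have $r=n(1+o(1))$, $r'=1+o(1)$, $r''=K/n$ and $r'''=0$. Hence, uniformly there as $n\to\infty$,
\[
(\ln W)'=1+o(1),\qquad (\ln W)''=(n-1)\Big(\frac{r''}{r}-\frac{r'^2}{r^2}\Big)-\frac{r''^2}{r'^2}=\frac{K-1+o(1)}{n}.
\]
For $z_0=W^{-1/4}\chi(y)$ we compute
\begin{align*}
W^{1/2}(z_0z_0''-z_0'^2)&=\ell^{-2}(\chi\chi''-\chi'^2)-\tfrac14(\ln W)''\chi^2,\\
W^{1/2}z_0z_0'&=\ell^{-1}\chi\chi'-\tfrac14(\ln W)'\chi^2 .
\end{align*}
So the right side of \eqref{radial}, evaluated at $z_0$, equals
\[
\frac{\ell}{n}\Big(\int(\chi\chi''-\chi'^2)^2\,dy-\frac{K-1}{16}+o(1)\Big),
\]
which is negative for large $n$. It remains negative for $z=z_0+\eta$ with $\eta>0$ small. Then $u=z^4\in\A$ and $Q(u)<0$. The solution that starts from $u$, normalized, has $E''(t)>0$ for small $t$.
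\end{proof}

\section{\bf Continuity of the Decay Rate of the Fisher Information}

We keep the notation of Section 3.1. The letter $C_1$ denotes constants that depend on $(\M,g)$. We begin with a G\aa rding type inequality, in which the curvature affects only the lower order term.

\begin{lemma}\label{lem:garding}
If $\kappa\le c/n$, then for every $u\in\A$,
\[
Q\ge8\tau^2-C_1\I,\qquad \|ze\|_2^2\le C_1\kappa^2\big(\I+\tau\sqrt\I\big).
\]
\end{lemma}

\begin{proof}
Let $b^2$ be the mean value of $z^2$, with $b>0$. Since $(z-b)^2\le|z^2-b^2|$, the Poincar\'e inequality gives $\|z-b\|_4^4\le C_1\I$. We use \eqref{small} and the bound $\|e\|_2\le\|j\|_2\le3\kappa\|p\|_2$ to get
\[
\|ze\|_2\le b\|e\|_2+\|z-b\|_4\|e\|_4\le3\kappa\big(\|zp\|_2+2\|z-b\|_4\,\beta^{1/2}\big).
\]
In view of \eqref{B3}, this proves the second assertion. It also shows that $\|X\|_2^2\le C_1(\I+\tau\sqrt\I)$.

Next, $\nabla X=T+2p\otimes p+p\otimes e$, so $\|\nabla X\|_2\le C\sqrt n\,\tau$. By the trace inequality, for every $\eta>0$,
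\[
|\cR(X)|\le\eta\|\nabla X\|_2^2+C(\eta,\M,g)\|X\|_2^2 .
\]
Choosing $\eta$ small and using Young's inequality, we get $|\cR(X)|\le\frac14\tau^2+C_1\I$. Finally, by \eqref{B3}, the right side of \eqref{B1} is at most $Cn\kappa\tau^2\le\frac14\tau^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C1}]
Let $\tilde g$ be a continuous metric on $\M$, and let $g_k\to\tilde g$ uniformly with $g_k$ smooth. The $g_k$ have a common modulus of continuity. The $W^{1,4}$ estimate for the Neumann problem in divergence form depends on continuous coefficients only through their ellipticity and modulus of continuity (see, e.g., \cite{AQ}). Hence the norms $\|\Pi\|_4$ for the metrics $g_k$ stay bounded. So for large $k$, the metric $\tilde g$ satisfies $\kappa\le c/n$ relative to $g=g_k$. Lemma \ref{lem:garding} and \eqref{B4} then give $Q\ge\I^2/(4n)-C_1\I$.

The closure of a bounded $C^1$ domain is $C^1$-diffeomorphic to a smooth compact manifold with boundary, and the Euclidean metric pulls back to a continuous one. This proves the statement for domains.
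\end{proof}

The limits that arise in the proof of Theorem \ref{th:cont} may be unbounded and may vanish, so we need the following extension of \eqref{classical}. For $v\ge0$, let $G(v)=\nabla v\otimes\nabla v/v$ on $\{v>0\}$, and $G(v)=0$ elsewhere. Write $\Lambda_0=\Lambda(\Id,1)$, which is finite by Lemma \ref{lem:garding}.

\begin{lemma}\label{lem:ext}
Let $0\le v\in H^2(\M)$ satisfy $\partial_\nu v=0$ and $G(v)\in L^2$. Then
\begin{equation}\label{ext}
\int|\nabla^2v-G(v)|^2+\cR(\nabla v)\ge\Lambda_0\int|\nabla v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For smooth positive $v$, this is $Q(v^2)\ge\Lambda_0\I(v^2)$, by \eqref{classical}.

Suppose next that $v\ge\delta>0$. Then $\min\{|\nabla v|^2/v,K\}\in H^1$ for each $K$. Integrate $\Delta v$ against this function and let $K\to\infty$. This gives
\begin{equation}\label{Gid}
\int|G(v)|^2=\int\big\langle(\Delta v)g+2\nabla^2v,\ G(v)\big\rangle .
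\end{equation}
The functions $v_t=e^{t\Delta}v\ge\delta$ are smooth and converge to $v$ in $H^2$ as $t\to0$. By \eqref{Gid} for $v_t$, the tensors $G(v_t)$ are bounded in $L^2$. They converge to $G(v)$ in measure, and hence weakly. Using \eqref{Gid} again, we see that their norms converge. So $G(v_t)\to G(v)$ in $L^2$, and \eqref{ext} passes to the limit.

In general, apply this to $v+\delta$ and let $\delta\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cont}]
Let $\eps(A_k,m_k)\to0$, so that $\kappa_k\to0$. By Lemmas \ref{lem:approx}(a) and \ref{lem:garding},
\[
-C_1\le\ell:=\liminf\Lambda_k\le\limsup\Lambda_k\le\Lambda_0 .
\]
We must show that $\ell\ge\Lambda_0$. Passing to a subsequence, choose nonconstant $u_k\in\A_k$ of mass one with $Q_k/\I_k\to\ell$. Put $\theta_k=\sqrt{\I_k}$. By Lemma \ref{lem:garding} and \eqref{B3},
\begin{equation}\label{bounds}
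\tau_k+\beta_k+\sigma_k\le C_1\theta_k,\qquad \|z_ke_k\|_2\le C_1\kappa_k\theta_k .
\end{equation}
By \eqref{B4} we also have $\theta_k^2\le C_1\tau_k$. So $\theta_k$ is bounded, and we may assume that $\theta_k\to\theta\ge0$.

\textbf{Step 1: compactness.}
Let $v_k=z_k^2$, with mean value $\bar v_k$, and set
\[
\varphi_k=\frac{v_k-\bar v_k}{\theta_k},\qquad Y_k=\frac{2X_k}{\theta_k}=\nabla\varphi_k+\frac{2z_ke_k}{\theta_k}.
\]
We have $4\int|\nabla\varphi_k|^2\to1$. By \eqref{bounds}, the fields $Y_k$ are bounded in $H^1$, and $Y_k-\nabla\varphi_k\to0$ in $L^2$. Along a subsequence, therefore, $\varphi_k\to\varphi$ strongly in $H^1$, and $Y_k\to\nabla\varphi$ weakly in $H^1$ and strongly in $L^2(\M)$ and $L^2(\partial\M)$. In particular,
\[
\varphi\in H^2,\qquad \partial_\nu\varphi=0,\qquad 4\int|\nabla\varphi|^2=1,\qquad \cR(Y_k)\to\cR(\nabla\varphi).
\]
We may also assume that $v_k\to v=\bar v+\theta\varphi\ge0$ in $L^2$, where $\bar v$ is a constant and $\int v^2=1$, and that $v_k$ and $\nabla\varphi_k$ converge almost everywhere.

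\textbf{Step 2: lower semicontinuity.}
From $\nabla X_k=T_k+2p_k\otimes p_k+p_k\otimes e_k$ we get
\[
\frac{2T_k}{\theta_k}=\nabla Y_k-\theta_k\frac{\nabla\varphi_k\otimes\nabla\varphi_k}{v_k}-\frac{2\,p_k\otimes e_k}{\theta_k}.
\]
By \eqref{small} and \eqref{bounds}, the last term tends to zero in $L^2$, and the middle term is bounded in $L^2$. On $\{v>0\}$ the middle term converges almost everywhere, and hence weakly. By \eqref{B1} and \eqref{bounds},
\[
Q_k/\I_k=4\|2T_k/\theta_k\|_2^2+4\cR(Y_k)+o(1).
\]
Consequently,
\begin{equation}\label{lsc}
\frac\ell4\ge\int_{\{v>0\}}\Big|\nabla^2\varphi-\theta\frac{\nabla\varphi\otimes\nabla\varphi}{v}\Big|^2+\cR(\nabla\varphi).
\end{equation}

\textbf{Step 3: identification of the limit.}
Suppose $\theta>0$. Then \eqref{lsc} shows that $G(v)\in L^2$. Moreover $\nabla^2v=0$ almost everywhere on $\{v=0\}$. By Lemma \ref{lem:ext}, the right side of \eqref{lsc} is at least $\Lambda_0\int|\nabla\varphi|^2=\Lambda_0/4$.

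Suppose $\theta=0$. Then $v$ is a positive constant. By the Bochner--Reilly formula, the right side of \eqref{lsc} equals $\int(\Delta\varphi)^2\ge\lambda_1/4$. Finally $\lambda_1\ge\Lambda_0$, as one sees from $u=1+\eta\phi_1$ with $\phi_1$ a first eigenfunction and $\eta\to0$.

In both cases $\ell\ge\Lambda_0$.
\end{proof}

\section{\bf Concavity of Entropy on Quasidisks}

A conformal map turns the heat flow on a simply connected planar domain into the flow of $L=\omega\Delta$ on $\D$. For a quasidisk, $\omega$ may be unbounded and may approach zero, so Theorem \ref{th:main} does not apply. What is small is the gradient of $\ln\omega$ in the hyperbolic metric. Put $\rho=(1-|x|^2)/2$, so that $\nabla\rho=-x$.

\begin{lemma}\label{lem:disk}
Let $\omega$ be smooth and positive on $\overline\D$, and suppose that $\rho|\nabla\omega|\le\eps\omega$ with $0<\eps\le c$. Let $L=\omega\Delta$ and $d\mu=dx/\omega$. Then every smooth positive $u$ with $\partial_\nu u=0$ and $\int u\,d\mu=1$ satisfies
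\[
Q(u)\ge(1-C\eps^{1/3})\,\I(u)^2/2 .
\]
\end{lemma}

\begin{proof}
Let $z=u^{1/4}$ and $p=\nabla z$, and put
\[
w=|p|^2,\qquad X=zp,\qquad T=z\nabla^2z-p\otimes p=z^2\nabla(p/z).
\]
In this proof $\|\cdot\|$ is the norm of $L^2(\omega\,dx)$, and $\cN^2=\|T\|^2+\|w\|^2$. Since $\nabla X=T+2p\otimes p$, we have $\|\nabla X\|\le C\cN$. A direct computation gives
\begin{align}
\dv(wX)&=w\tr T+2T(p,p)+4w^2,\label{cubic}\\
(z\Delta z+3w)(z\Delta z+w)&=|T|^2+2\det\nabla X+2\dv(wX),\notag
\end{align}
where we used $2\det\nabla X=(\dv X)^2-|\nabla X|^2$. By \eqref{Qz},
\begin{equation}\label{Qdisk}
\tfrac1{16}Q=\|T\|^2+2\int\omega\det\nabla X+2\int\omega\dv(wX).
\end{equation}
We show that the weight $\omega$ almost preserves the sign of the first integral and the vanishing of the second.

\textbf{Step 1: Hardy and Poincar\'e inequalities.}
The function $\xi=\langle X,x\rangle$ vanishes on $\partial\D$. Integrating $\dv(x/\rho)=\rho^{-2}$ against $\omega\xi^2$ gives
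\[
\|\xi/\rho\|^2\le\eps\|\xi/\rho\|^2+2\|\xi/\rho\|\,\|\nabla\xi\| .
\]
Hence $\|\xi/\rho\|\le4(\|\nabla X\|+\|X\|)$. Expanding $\int\dv(\omega\xi X)=0$ gives
\[
\|X\|^2\le C\|X\|\,\|\nabla X\|+\eps\|\xi/\rho\|\,\|X\| .
\]
For $\eps\le c$ these two estimates imply
\begin{equation}\label{hardy}
\|X\|+\|\xi/\rho\|\le C\cN .
\end{equation}

\textbf{Step 2: two boundary layers carry little energy.}
Let $\delta=\eps^{2/3}$. Let $(G,q)$ be either $(|X|^2,1)$ or $(w^2,|p|/z)$, and put $\psi=\delta/(\delta+\rho q)$. Then
\[
\nabla(\rho\psi)=-\psi^2x-\delta^{-1}\rho^2\psi^2\nabla q,\qquad \rho\psi\le\delta/q .
\]
Expand $\int\dv(\omega\rho\psi Gx)=0$ and use $|x|^2=1-2\rho$. This gives
\[
\int\omega\psi^2G\le\eps\int\omega G+\delta\int_{\{q>0\}}\omega\Big(\frac{4G}{q}+\frac{G|\nabla q|}{q^2}+\frac{|\nabla G|}{q}\Big).
\]
For the first pair, the bracket is at most $4|X|^2+2|X||\nabla X|$. For the second pair we have $|\nabla q|\le|T|/z^2$, and the bracket is at most $Cw(|X|+|T|+w)$. Denote the two functions $\psi$ by $\psi_1$ and $\psi_2$. By \eqref{hardy},
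\begin{equation}\label{layer}
\|\psi_1X\|+\|\psi_2w\|\le C\eps^{1/3}\cN .
\end{equation}

\textbf{Step 3: the determinant.}
Let $\alpha=X_1dX_2-X_2dX_1$, so that $d\alpha=2\det\nabla X\,dx$. Let $\eta=x_1X_2-x_2X_1$. Then
\[
\xi\,d\eta-\eta\,d\xi=|x|^2\alpha-|X|^2(x_1dx_2-x_2dx_1).
\]
Taking exterior derivatives, we find
\[
2\det\nabla X\,dx=d\gamma+\dv(|X|^2x)\,dx,\qquad \gamma=2\rho\alpha+2\xi\,d\eta .
\]
The form $\gamma$ vanishes on $\partial\D$. By Stokes' theorem and \eqref{hardy},
\[
\Big|\int\omega\,d\gamma\Big|\le\eps\int\omega|\gamma|/\rho\le C\eps\cN^2 .
\]
By \eqref{layer}, $\big|\int\omega\psi_1\dv(|X|^2x)\big|\le C\eps^{1/3}\cN^2$. The function $1-\psi_1=\rho/(\delta+\rho)$ vanishes on $\partial\D$ and decreases radially. Hence
\[
\int\omega(1-\psi_1)\dv(|X|^2x)=-\int|X|^2\big\langle x,\nabla(\omega(1-\psi_1))\big\rangle\ge-\frac\eps\delta\|X\|^2 .
\]
Adding the three estimates, we obtain
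\begin{equation}\label{det}
\int\omega\det\nabla X\ge-C\eps^{1/3}\cN^2 .
\end{equation}

\textbf{Step 4: the cubic term.}
Now let $q=|p|/z$. Since $1-\psi_2$ vanishes on $\partial\D$,
\[
\int\omega\dv(wX)=\int\omega\psi_2\dv(wX)+\int\omega w\langle X,\nabla\psi_2\rangle-\int(1-\psi_2)\,w\langle X,\nabla\omega\rangle .
\]
By \eqref{cubic}, $|\dv(wX)|\le Cw(|T|+w)$. Since $|X|=qz^2$ and $q|X|=w$,
\begin{gather*}
|\langle X,\nabla\psi_2\rangle|\le\psi_2\,\frac{q|\xi|+\rho|X||\nabla q|}{\delta+\rho q}\le\psi_2\Big(\frac{|\xi|}\rho+|T|\Big),\\
(1-\psi_2)|X||\nabla\omega|\le\frac{\rho q}{\delta}|X||\nabla\omega|\le\frac\eps\delta\,\omega w .
\end{gather*}
So \eqref{hardy} and \eqref{layer} give
\begin{equation}\label{cub}
\Big|\int\omega\dv(wX)\Big|\le C\eps^{1/3}\cN^2 .
\end{equation}

\textbf{Step 5: conclusion.}
By \eqref{cubic} and \eqref{cub}, $4\|w\|^2\le C\|w\|\,\|T\|+C\eps^{1/3}\cN^2$. Thus $\cN\le C\|T\|$ if $\eps\le c$. Now \eqref{Qdisk}, \eqref{det} and \eqref{cub} yield $Q\ge16(1-C\eps^{1/3})\|T\|^2$. Finally,
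\[
\frac\I4=4\int z^2w\,dx=-\int z^2\tr T\,dx\le\sqrt2\,\|T\|\Big(\int u\,d\mu\Big)^{1/2},
\]
so that $16\|T\|^2\ge\I^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quasi}]
We may assume that $K>1$. Let $\Omega=\Phi(\D)$ with $\Phi$ $K$-quasiconformal, and let $\phi:\D\to\Omega$ be conformal with $\phi(0)=\Phi(0)$. We recall the classical bound
\begin{equation}\label{lehto}
(1-|x|^2)\,|\phi''/\phi'|\le6k,\qquad k=\frac{K^2-1}{K^2+1}\le K-1,
\end{equation}
which is an instance of Lehto's majorant principle \cite{Le}. Indeed, extending $\Phi^{-1}\circ\phi$ by reflection shows that $\phi$ has a $K^2$-quasiconformal extension to $\mathbb C$. Multiply its Beltrami coefficient by $\lambda/k$, with $\lambda\in\D$. The normalized solutions $\phi_\lambda$ depend holomorphically on $\lambda$, they are univalent and holomorphic on $\D$, and $\phi_0$ is affine. Koebe's inequality gives $(1-|x|^2)|\phi_\lambda''/\phi_\lambda'|\le6$, and the Schwarz lemma in $\lambda$ gives \eqref{lehto}.

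For $r<1$, the map $\phi_r(x)=\phi(rx)$ also satisfies \eqref{lehto}. It carries the Neumann heat flow on the smooth domain $\Omega_r=\phi(r\D)$ to the flow of $\omega\Delta$ on $\D$, where $\omega=|\phi_r'|^{-2}$, and it preserves mass and entropy. Moreover,
\[
\rho|\nabla\omega|/\omega=(1-|x|^2)|\phi_r''/\phi_r'|\le6(K-1).
\]
By Lemma \ref{lem:disk}, $e^{2E/N}$ is concave for all solutions on $\Omega_r$, with $N=2+C(K-1)^{1/3}$ independent of $r$.

The domains $\Omega_r$ exhaust the bounded domain $\Omega$. By Lemma \ref{lem:approx}(b), the concavity passes to all solutions on $\Omega$ with bounded initial data, as in Case 2 of the proof of Theorem \ref{th:main}(a). Finally, a quasidisk is an $H^1$ extension domain \cite{Jo}. It therefore supports a Sobolev inequality, and every solution is bounded at positive times. This completes the proof.
\end{proof}

\end{document}
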